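\documentclass[12pt]{amsart}
\usepackage[a4paper,textwidth=450pt,textheight=675pt]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks

\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand\C{\mathbb C}
\newcommand\Q{\mathbb Q}
\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\cL{\mathcal L}
\newcommand\fS{\mathfrak S}
\newcommand\sfH{\mathsf H}
\newcommand\sfI{\mathsf I}
\newcommand\sfZ{\mathsf Z}
\newcommand\sfs{\mathsf s}
\newcommand\sfv{\mathsf v}
\newcommand\ch{\operatorname{ch}}
\newcommand\tr{\operatorname{tr}}
\newcommand\ord{\operatorname{ord}}
\newcommand\Exp{\operatorname{Exp}}
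\newcommand\Log{\operatorname{Log}}
\newcommand\CT{\operatorname{CT}}

\begin{document}
\title[Self-dual sheaves on $\C^4$]{Self-dual sheaves on $\C^4$: orthogonal matrix integrals and $E_8$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\sfZ(q)$ be the generating function of $K$-theoretic counts of 0-dimensional sheaves on $\C^4$ with a symmetric self-duality and $N$ tautological insertions. Its coefficients are integrals over the orthogonal groups, known in physics as indices of D0-branes on an O8-plane with $N$ D8-branes. Hwang, Kim, Kim, and Park conjectured that $\sfZ(q)$ is a plethystic exponential built from the root system $E_{N+1}$. We prove their formula for $N\leq 7$. We also evaluate the integrals for $N=8$, where the affine root system of $E_8$ appears.

In the \emph{structural part}, we use factorization and rigidity to determine each coefficient up to at most four constants. In the \emph{computational part}, we find these constants from Jacobi's quartic theta identity and a cluster expansion.
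\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $V=\C^k$ with its standard symmetric form, and let $S$ and $A$ be the spaces of symmetric and skew $k\times k$ matrices. Four commuting elements of $S$, up to conjugation by $O(V)$, are the same thing as a sheaf of length $k$ on $\C^4$ with a symmetric isomorphism to its dual. The $K$-theoretic count of such sheaves, with $N$ tautological insertions, is given by
\begin{equation}\label{integral}
\sfI_k:=(-1)^k t_4^{-\binom k2}\int_{O(k)}
\frac{\prod_{i=1}^3\det(1-t_it_4\,g|A)}{\prod_{i=1}^4\det(1-t_i\,g|S)}
\prod_{l=1}^N m_l^{-k/2}\det(1-m_l\,g|V)\,dg .
\end{equation}
Here $dg$ is the Haar probability measure of the compact group $O(k)$, all $|t_i|<1$, and $\sfI_0=1$. We refer to the $m_l$ as masses. The function $\sfI_k$ is rational and can be restricted to the Calabi-Yau torus
\[
T:=\{t_1t_2t_3t_4=1\}\subset(\C^*)^4,
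\]
where it becomes the equivariant Euler characteristic of a complex supported on commuting quadruples (Proposition \ref{rational}). We study the generating function
\[
\sfZ(q):=\sum_{k=0}^\infty \sfZ_k\,q^k,\qquad \sfZ_k:=\sfI_k|_T .
\]

For sheaves without self-duality, the analogous generating functions are known. On $\C^3$, N.~Nekrasov's formula was proved by A.~Okounkov \cite{Oko}. On $\C^4$, the formula conjectured by Nekrasov and N.~Piazzalunga \cite{Nek,NP} was proved by M.~Kool and J.~V.~Rennemo \cite{KR}, using the virtual structure sheaf of J.~Oh and R.~P.~Thomas \cite{OT}. These proofs take place on Hilbert and Quot schemes, where the invariants are sums over plane or solid partitions. The integral \eqref{integral} has no framing vector, and $O(k)$ has no character of infinite order, so there is no such space of stable objects in our case.

The integral \eqref{integral} comes from string theory. P.~Ho\v{r}ava and E.~Witten \cite{HW} argued that a boundary of M-theory carries an $E_8$ gauge field. This predicts bound states in the $O(k)$ quantum mechanics of D0-branes on an O8-plane with eight D8-branes. They should form the representation $\mathbf{120}$ of $\mathrm{Spin}(16)$ for even $k$ and $\mathbf{128}$ for odd $k$; see U.~Danielsson and G.~Ferretti \cite{DF}, and S.~Kachru and E.~Silverstein \cite{KaS}. C.~Hwang, J.~Kim, S.~Kim, and J.~Park \cite{HKKP} expressed the index of this system by the integral \eqref{integral}.\footnote{Up to conventions for signs and for the choice of half-spin representation.} They computed it to low order in $q$ for each $N\leq 8$ and conjectured closed formulae. A cohomological analog was computed to low order in \cite{BFFGLP,FMP}. We are not aware of an earlier proof of the formulae of \cite{HKKP} for any $N$.

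Write $\Exp$ for the plethystic exponential and set
\[
P:=\prod_{i=1}^4(1-t_i),\qquad
\chi_{\mathrm{spin}}:=\frac{\prod_{l}(1+m_l)+\prod_{l}(1-m_l)}{2\,(m_1\cdots m_N)^{1/2}} .
\]

\begin{introthm}\label{A}
For $0\leq N\leq 7$, we have $\sfZ(q)=\Exp(-\Omega/P)$, where
\[
\Omega=\begin{cases}
\chi_{\mathrm{spin}}\,q & \text{if } N\leq 5,\\
\chi_{\mathrm{spin}}\,q+q^2 & \text{if } N=6,\\
\chi_{\mathrm{spin}}\,q+\sum_{l=1}^7(m_l+m_l^{-1})\,q^2 & \text{if } N=7.
\end{cases}
\]
\end{introthm}

This is the conjecture of \cite{HKKP} for $N\leq 7$. The monomials of $\Omega$ are the positive roots of $E_{N+1}$ which do not lie in $D_N$. We deduce Theorem \ref{A} from the case $N=8$, for which we write
\[
\chi_{128}:=\chi_{\mathrm{spin}},\qquad \chi_{16}:=\sum_{l=1}^8(m_l+m_l^{-1}),\qquad
\chi_{120}:=\tfrac12\big(\chi_{16}(m)^2-\chi_{16}(m^2)\big).
\]

\begin{introthm}\label{B}
For $N=8$, we have
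\[
\sfZ(q)=\Exp\left(-\frac{\chi_{128}\,q+(\chi_{120}+t_1+t_2+t_3+t_4)\,q^2}{(1-q^2)(1-t_1)(1-t_2)(1-t_3)(1-t_4)}\right).
\]
\end{introthm}

The terms $\chi_{128}$ and $\chi_{120}$ are the ones predicted in \cite{KaS,HKKP}. For $N=8$ the integrand does not decay at infinity, and the remaining term depends on the contour. In \cite{HKKP} it appears as $\frac12\sum_i(t_i+t_i^{-1})$; see Remark \ref{contour}. Our theorems concern the integral \eqref{integral}, and we make no claim about the $L^2$-spectrum of the quantum mechanics.

The proof has two parts.

\medskip
\noindent{\Large\textit{Part I: Structural}}
\medskip

We follow the strategy of factorization and rigidity from \cite{Oko,KR}. We apply it directly to the stack of self-dual sheaves. Factorization in the eigenvalues of one matrix controls the poles of the plethystic logarithm. A bound for generating functions of cones takes the place of the fixed point formula.

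\begin{introthm}\label{C}
Let $N=8$. There are rational numbers $a_k,b_k,c_k,\alpha_k,\beta_k$ such that $\sfZ(q)=\Exp\big(-\sum_{k\geq1}\Omega_kq^k/P\big)$ with
\[
\Omega_k=\begin{cases}
c_k\,\chi_{128} & \text{if $k$ is odd},\\
a_k\,\chi_{120}+b_k\,\chi_{16}(m^2)+\alpha_k+\beta_k(t_1+t_2+t_3+t_4) & \text{if $k$ is even}.
\end{cases}
\]
\end{introthm}

\medskip
\noindent{\Large\textit{Part II: Computational}}
\medskip

We specialize the masses in two ways. When four of them equal $t_1,\ldots,t_4$, there is a relation between the integrals over $O(k+1)$ and $O(k)$. In view of Theorem \ref{C}, this relation determines $a_k,b_k,c_k$, and its solution is Jacobi's quartic identity. When the masses are $\pm t_i^{1/2}$, the integral describes a weakly interacting gas near $t=(1,1,1,1)$. A bound on its free energy determines $\alpha_k$ and $\beta_k$.

\medskip
\noindent\textbf{Notation.} We set $\Exp f:=\exp\sum_{r\geq1}f(t^r,m^r,q^r)/r$ and denote its inverse by $\Log$. Graded vector spaces carry a parity, tensor products follow the Koszul sign rule, and $\ch$ is the supercharacter. We write $e_1,e_2,e_3$ for the elementary symmetric functions of $t_1,\ldots,t_4$. On $T$, we use
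\[
p:=e_1+e_3=\sum_i(t_i+t_i^{-1}),\qquad P=2+e_2-p,\qquad P_+:=\prod_i(1+t_i)=P+2p .
\]
Until the proof of Theorem \ref{A} at the end of the paper, we take $N=8$.

\bigskip
\noindent{\Large\textit{Part I: Structural}}
\addcontentsline{toc}{section}{\textit{Part I: Structural}}

\section{The spinor complex}

In this section we realize $\sfZ_k$ as the character of a finitely generated module. This locates its poles and shows that it is symmetric in $t_1,\ldots,t_4$.

\subsection{Definition}

Let $G=O(V)$ and $\kappa:=(t_1t_2t_3t_4)^{1/2}$. Restriction to $T$ means setting $\kappa=1$. Denote points of $S^4$ by $(X_1,\ldots,X_4)$ and define
\[
C_V:=\C[S^4]\otimes\Lambda(A^{\oplus3})\otimes\Lambda(V^{\oplus8}).
\]
The entries of $X_i$ have weight $t_i$, the $i$th copy of $A$ has weight $t_it_4\kappa^{-1}$, and the $l$th copy of $V$ has weight $m_l$. We multiply all weights of $C_V$ by $(m_1\cdots m_8)^{-k/2}$. The parity is the total exterior degree.

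For $a\in A$, let $\varepsilon_i(a)$ and $\iota_i(a)$ be exterior product and contraction with $a$ in the $i$th copy of $A$. We use the trace form, so the anticommutator of $\iota_i(a)$ and $\varepsilon_j(b)$ is $\delta_{ij}\tr(ab)$. Define
\begin{align*}
D_0&:=\iota_1([X_4,X_1])+\iota_2([X_4,X_2])+\iota_3([X_4,X_3]),\\
D_1&:=\varepsilon_1([X_2,X_3])+\varepsilon_2([X_3,X_1])+\varepsilon_3([X_1,X_2]).
\end{align*}
Then $D_0^2=D_1^2=0$, and $D_0D_1+D_1D_0=0$ by the Jacobi identity. Hence $D:=D_0+D_1$ is an odd $G$-invariant differential of weight $\kappa$. It is Clifford multiplication by the isotropic section $([X_i,X_j])_{i<j}$, the usual local model for sheaves on Calabi-Yau 4-folds \cite{OT,KR}. We set
\[
H_k:=H(C_V^G,D),\qquad \sfH_k:=(-1)^kt_4^{-\binom k2}\ch H_k .
\]

\subsection{Rationality}

\begin{definition}
A function is \emph{admissible} if it is a Laurent polynomial in $t_i,\kappa,m_l^{1/2}$ divided by a product of factors $1-t_4^j$ with $j>0$ and $1-t_1^at_2^bt_3^c$ with $(a,b,c)\in\Z_{\geq0}^3\setminus\{0\}$.
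\end{definition}

None of these factors vanishes identically on $T$. So admissible functions can be restricted to $T$, and restriction commutes with $\Exp$ and $\Log$.

\begin{proposition}\label{rational}
The function $\sfH_k$ is a Laurent polynomial divided by $\prod_{i=1}^4\prod_{j=1}^k(1-t_i^j)$. Moreover, $\sfI_k$ is admissible and $\sfI_k|_T=\sfH_k|_T$.
\end{proposition}

\begin{proof}
The module $C_V^G$ is finitely generated over $\C[S^4]^G$, and this ring is generated by traces of words in the $X_i$ \cite{Pro}. Let $J\subset\C[S^4]$ be the ideal generated by the entries of all $[X_i,X_j]$. Each entry is the anticommutator of $D$ with some $\iota_i(a)$ or $\varepsilon_i(a)$, so $J^G$ annihilates $H_k$. Suppose the $X_i$ commute and $\tr X_i^j=0$ for all $i$ and $1\leq j\leq k$. Then every non-empty word is nilpotent and has trace zero. By the Nullstellensatz and the graded Nakayama lemma, $\C[S^4]^G/J^G$ is finite over the algebra generated by these $\tr X_i^j$. So is $H_k$, which proves the first claim.

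Next consider $H':=H(C_V^G,D_0)$. Suppose $X_4$ is nilpotent and commutes with $X_1,X_2,X_3$. Then every word containing $X_4$ has trace zero. The same argument shows that $H'$ is finitely generated over
\[
B:=\C[S^3]^G\otimes\C[S]^G,
\]
where the second factor refers to $X_4$.

By Molien's formula, the integral in \eqref{integral} is the character of $C_V^G$ for the grading in which $\kappa^{-1}$ is omitted from the weights of $A^{\oplus3}$. This grading is preserved by $D_0$, so the integral is also the character of $H'$ for this grading. The $B$-module $H'$ splits according to exterior degree in $A^{\oplus3}$. Therefore its characters for the two gradings are both admissible, and they agree on $T$.

Finally, $D_0$ and $D_1$ both raise the polynomial degree by 2, and they change the exterior degree by $-1$ and $+1$. So $C_V^G$ is a double complex. Since the exterior degree is bounded, its spectral sequence leads from $H'$ to an associated graded of $H_k$ in finitely many steps. Each page is a finitely generated $B$-module with an odd differential $d$ of weight $\kappa$. Passing to the next page subtracts $(1-\kappa^{-1})\ch(\operatorname{im}d)$ from the character. This vanishes on $T$, because $\ch(\operatorname{im}d)$ is admissible.
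\end{proof}

\subsection{Symmetry}

\begin{proposition}\label{symmetry}
The function $\sfH_k$ is symmetric in $t_1,t_2,t_3,t_4$.
\end{proposition}

\begin{proof}
Invariance under cyclic permutations of $t_1,t_2,t_3$ is clear. It remains to exchange $t_3$ and $t_4$. The substitution
\[
(\iota_1,\iota_2,\iota_3,\varepsilon_1,\varepsilon_2,\varepsilon_3)\mapsto
\sqrt{-1}\,(\varepsilon_2,-\varepsilon_1,-\iota_3,-\iota_2,\iota_1,\varepsilon_3)
\]
preserves the Clifford relations. It is therefore conjugation by a linear automorphism $\Phi$ of $\Lambda(A^{\oplus3})$. It takes $D$ to $\sqrt{-1}\,D'$, where $D'$ is $D$ with $X_3$ and $X_4$ exchanged.

The vector $\Phi(1)$ is killed by all $\varepsilon_1(a),\varepsilon_2(a),\iota_3(a)$. So it spans $\det A\otimes\det A$ in the first two copies of $A$. This line is even and $G$-invariant, hence $\Phi$ is even and $G$-equivariant. On the target, give the three copies of $A$ the weights $t_1t_3\kappa^{-1}$, $t_2t_3\kappa^{-1}$, $t_3t_4\kappa^{-1}$. Then the substitution preserves the weights of all operators, and $\Phi(1)$ has weight $(t_3/t_4)^{\binom k2}$. We conclude that exchanging $t_3$ and $t_4$ multiplies $\ch H_k$ by $(t_3/t_4)^{\binom k2}$.
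\end{proof}

\section{Factorization}

In this section we show that $P\cdot\Log\sfZ(q)$ has no poles on $T$.

\subsection{Restriction to blocks}

Let $R:=\C[z_1,\ldots,z_k]$, where each $z_i$ has weight $t_4$. For set partitions $\rho,\pi$ of $\{1,\ldots,k\}$, we write $\rho\leq\pi$ when $\rho$ refines $\pi$. In this case, $\delta_{\rho\pi}$ denotes the product of the $z_i-z_j$ over all $i<j$ which lie in the same block of $\pi$ and in different blocks of $\rho$.

A partition $\pi$ gives an orthogonal decomposition $V=\bigoplus_{I\in\pi}V_I$. We denote the block diagonal parts of $G,S,A$ by $G_\pi,S_\pi,A_\pi$, and the Young subgroup by $\fS_\pi\subset\fS_k$. Set
\[
C_\pi:=\bigotimes_{I\in\pi}C_{V_I},\qquad H_\pi:=H(C_\pi^{G_\pi},D)=\bigotimes_{I\in\pi}H_{|I|}.
\]
Viewing the $z_i$ as the eigenvalues of $X_4$ makes $H_\pi$ a module over $R^{\fS_\pi}$. Let
\[
M_\pi:=H_\pi\otimes_{R^{\fS_\pi}}R .
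\]
For $\rho\leq\pi$, restriction of functions to $S_\rho^4$ and orthogonal projection $A_\pi\to A_\rho$ define a map $C_\pi\to C_\rho$. It commutes with $D_0$ and $D_1$, because commutators of elements of $S_\rho$ lie in $A_\rho$. The induced maps $M_\pi\to M_\rho$ are transitive and compatible with permutations.

\begin{lemma}\label{restriction}
The map $M_\pi\to M_\rho$ becomes an isomorphism after inverting $\delta_{\rho\pi}$.
\end{lemma}

\begin{proof}
By the K\"unneth formula, we may assume $\pi$ has one block. Let $U:=\operatorname{Spec}R^{\fS_\rho}[\delta_{\rho\pi}^{-1}]$, which is \'etale over $S/\!/G=\operatorname{Spec}R^{\fS_k}$. Let $S_\rho^\circ\subset S_\rho$ be the open subset where different blocks have disjoint spectra. A factorization of the characteristic polynomial of $X_4\in S$ into coprime factors determines an orthogonal decomposition of $V$. This gives
\[
S\times_{S/\!/G}U\cong G\times^{G_\rho}S_\rho^\circ .
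\]
So the base change of $C_V^G$ to $U$ is the $G_\rho$-invariant part of
\[
C^\circ:=\C[S^3\times S_\rho^\circ]\otimes\Lambda(A^{\oplus3})\otimes\Lambda(V^{\oplus8}).
\]
We have to show that the kernel $K$ of the surjection $C^\circ\to C_\rho[\delta_{\rho\pi}^{-1}]$ is acyclic for $D$.

Let $S'\subset S$ and $A'\subset A$ be the off-diagonal blocks. For $X_4\in S_\rho^\circ$, the map $[X_4,\cdot]:S'\to A'$ is invertible. Hence $(C^\circ,D_0)$ is the tensor product over $\C[S_\rho^\circ]$ of $C_\rho[\delta_{\rho\pi}^{-1}]$ and the Koszul resolution of the zero section of $(S')^3\times S^\circ_\rho$. Therefore $K$ is acyclic for $D_0$.

Now let $\xi\in K$ with $D\xi=0$. Its component of lowest exterior degree in $A^{\oplus 3}$ is a $D_0$-cycle, so it equals $D_0\zeta$ for some $\zeta\in K$ of exterior degree one higher. Then $\xi-D\zeta$ starts in a higher exterior degree. After finitely many steps, we find that $\xi$ is a boundary.
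\end{proof}

The normalization of $\sfH_k$ is accounted for by a twist. Let $0$ be the finest partition and let $\mathrm{sgn}$ be the $k$th tensor power of an odd line, on which $\fS_k$ acts by the sign character. Define
\begin{equation}\label{twist}
F_\pi:=M_\pi\otimes_R\delta_{0\pi}^{-1}R\otimes\mathrm{sgn},
\end{equation}
where $\delta_{0\pi}^{-1}R\subset\C(z_1,\ldots,z_k)$. Then $F_\pi$ is the tensor product of the corresponding modules for the blocks of $\pi$. The modules $F_\pi$ and $F_\rho$ are still identified after inverting $\delta_{\rho\pi}$. If $\pi$ has one block, then $\ch F_\pi^{\fS_k}=\sfH_k$.

\subsection{The plethystic logarithm}

The next lemma is a version of the factorization lemmas of M.~Kontsevich and Y.~Soibelman \cite{KoS} and Okounkov \cite{Oko}. We include a proof in the form that we need.

\begin{definition}
A \emph{diagram} is an $\fS_k$-equivariant collection of $R$-modules $F_\pi$, graded by parity and by powers of $t_4^{1/2}$, with equivariant transitive isomorphisms
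\[
F_\pi[\delta_{\rho\pi}^{-1}]\cong F_\rho[\delta_{\rho\pi}^{-1}],\qquad\rho\leq\pi .
\]
It is \emph{finite} if all $F_\pi$ are finitely generated.
\end{definition}

Let $\cL_b$ be the virtual representation of $\fS_b$ which gives the degree $b$ part of the plethystic logarithm, i.e.
\[
\Log(1+\ch W)=\sum_{b\geq1}\ch(\cL_b\otimes W^{\otimes b})^{\fS_b}.
\]
We write $\cL_\pi$ for this virtual representation of the permutation group of the blocks of $\pi$. The identity $\Log\circ\Exp=\mathrm{id}$ says that
\begin{equation}\label{moebius}
\bigoplus_{\pi\geq\rho}\cL_\pi=0
\end{equation}
as a virtual representation of the permutation group of the blocks of $\rho$, whenever $\rho$ has at least two blocks. For a finite diagram $F$, define
\[
\lambda(F):=\ch\Big(\bigoplus_\pi\cL_\pi\otimes F_\pi\Big)^{\fS_k}.
\]
This is additive in short exact sequences.

\begin{lemma}\label{devissage}
For any finite diagram $F$, the series $(1-t_4)\lambda(F)$ is a Laurent polynomial in $t_4^{1/2}$.
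\end{lemma}

\begin{proof}
Let $\Delta_\rho\subset\C^k$ be the subspace on which the coordinates in each block of $\rho$ agree, and call its codimension the rank of $\rho$. We say $F$ has \emph{level} $\ell$ if each $F_\pi$ is supported on the union of the $\Delta_\rho$ with $\rho\leq\pi$ of rank $\ell$. Every diagram has level 0. We use descending induction on $\ell$.

If $\ell=k-1$, then $F_\pi=0$ unless $\pi$ has one block. That module is supported on the small diagonal, so it is finitely generated over $\C[z_1+\cdots+z_k]$. The claim follows.

Let $\ell<k-1$. Then $F_\rho=0$ in rank $<\ell$, and $F_\rho$ is supported on $\Delta_\rho$ in rank $\ell$. Define
\[
F'_\pi:=\bigoplus_{\rho}F_\rho,\qquad F''_\pi:=\bigoplus_{\rho}F_\rho[\delta_{\rho\pi}^{-1}],
\]
where both sums are over $\rho\leq\pi$ of rank $\ell$. For $\tau\leq\pi$, inverting $\delta_{\tau\pi}$ kills the summands with $\rho\not\leq\tau$. So $F'$ and $F''$ are diagrams, and there are natural maps $F\to F''\leftarrow F'$.

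Fix $\pi$ and a point $z$ which lies on no $\Delta_\rho$ with $\rho\leq\pi$ of rank $\ell+1$. Let $\tau\leq\pi$ be the coarsest partition with $z\in\Delta_\tau$. Then $\tau$ has rank $\leq\ell$ and $\delta_{\tau\pi}(z)\neq0$. Near $z$, the modules $F_\pi,F'_\pi,F''_\pi$ are therefore all identified with $F_\tau$, and both maps are isomorphisms.

Let $\bar F\subset F''$ be the sum of the two images, which is a finite diagram. We have shown that the kernels and cokernels of $F\to\bar F$ and $F'\to\bar F$ have level $\ell+1$. Since $\lambda(F')=0$ by \eqref{moebius}, the lemma follows by induction.
\end{proof}

\begin{proposition}\label{nopoles}
We have $\Log\sfZ(q)=-\sum_{k\geq1}\Omega_kq^k/P$, where each $\Omega_k$ is a Laurent polynomial in the $t_i$ and $m_l^{1/2}$, symmetric in $t_1,\ldots,t_4$.
\end{proposition}

\begin{proof}
Let $f_k$ be the coefficient of $q^k$ in $\Log\sum_j\sfH_jq^j$. By Proposition \ref{rational}, it has a denominator $Q'Q''$, where $Q'$ is a product of factors $1-t_i^j$ with $i\leq3$ and $Q''$ is a product of factors $1-t_4^j$.

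Expand $f_k$ in $t_1,t_2,t_3$ and the masses. Each coefficient is $\lambda$ of the corresponding weight space of \eqref{twist}. This weight space is a finite diagram, because $H_j$ is finite over the algebra generated by the $\tr X_i^r$. By Lemma \ref{devissage}, all coefficients of $(1-t_4)Q'f_k$ are Laurent polynomials in $t_4^{1/2}$. Only finitely many are non-zero. Hence $Pf_k$ has no pole along any divisor on which $t_4$ is a root of unity. By Proposition \ref{symmetry}, the same holds for $t_1,t_2,t_3$. So $Pf_k$ is a symmetric Laurent polynomial, and we restrict it to $T$.
\end{proof}

\section{Rigidity}

In this section we bound the degrees of $\Omega_k$ and prove Theorem \ref{C}.

\subsection{Constant terms}

We index the components of $O(k)$ by the subsets $\eta\subset\{1,-1\}$ with $k=2n+|\eta|$ for some $n\geq0$. Let $g_\eta(x)$ be an element with eigenvalues $x_1^{\pm1},\ldots,x_n^{\pm1}$ and the elements of $\eta$. Weyl's integration formula for a class function $f$ reads
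\begin{equation}\label{weyl}
\int_{O(k)}f(g)\,dg=\sum_\eta\frac{1}{2^{n+|\eta|}\,n!}\,\CT\Big(f(g_\eta(x))\,{\prod_\gamma}'(1-\gamma)\Big).
\end{equation}
Here $\CT$ is the constant term in $x$. The product is over the eigenvalues $\gamma$ of $g_\eta(x)$ on $A$, omitting the $n$ eigenvalues which are identically 1. The eigenvalues on $S$ are those on $A$ together with the squares of those on $V$, so
\begin{equation}\label{SversusA}
\det(1-t_ig|S)=\det(1-t_ig|A)\det(1-t_ig^2|V).
\end{equation}

For $d\in\Z^4$ and a rational function $f$, let $\ord_df$ be the order of $f(u^{d_1}t_1,\ldots,u^{d_4}t_4)$ at $u=0$. If $\sum_id_i=0$, this is also defined for functions on $T$. Restricting an admissible function to $T$ cannot lower $\ord_d$, since each factor of its denominator keeps its order.

\begin{lemma}\label{cone}
Let $w_j=\pm t_{i_j}x^{\xi_j}$ for $j$ in a finite set $J$, where $\xi_j\in\Z^n$. Suppose $\lambda\in\Z^n$ equals $\sum_j\theta_j\xi_j$ for some $\theta\in[0,1]^J$. Then
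\[
\CT\frac{x^\lambda}{\prod_j(1-w_j)}
\]
is a rational function of $t$, and its order is at least $-\sum_j\theta_jd_{i_j}$.
\end{lemma}

\begin{proof}
The constant term is the sum of $w^r$ over all $r\in\Z_{\geq0}^J$ with $\lambda+\sum_jr_j\xi_j=0$. The vectors $y=r+\theta$ are exactly the points of $\theta+\Z^J$ in
\[
\Big\{y\in\R_{\geq0}^J\ :\ \sum_jy_j\xi_j=0,\ \ y_j>0\text{ whenever }\theta_j=1\Big\}.
\]
This set is a finite disjoint union of relatively open simplicial cones with generators in $\Z_{\geq0}^J$. A cone with generators $v_1,\ldots,v_s$ contributes finitely many terms
\[
\frac{w^{y-\theta}}{\prod_a(1-w^{v_a})},\qquad y=\sum_a\tau_av_a,\quad 0<\tau_a\leq1 .
\]
Write $d(y):=\sum_jy_jd_{i_j}$. Such a term has order $d(y)-d(\theta)-\sum_a\min(0,d(v_a))\geq-d(\theta)$.
\end{proof}

We call $-\sum_j\theta_jd_{i_j}$ the \emph{value} of $\theta$.

\subsection{Two limits}

Write $\sfZ_{k,\mu}$ and $\Omega_{k,\mu}$ for the coefficients of $m^\mu$, and $|\mu|:=\sum_l|\mu_l|$. All $\mu_l$ lie in $\frac k2+\Z$. The substitution $g\mapsto-g$ shows that only $\mu$ with $\sum_l\mu_l$ even occur. Moreover
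\begin{equation}\label{invert}
m^{k/2}\det(1-m^{-1}g|V)=\det(-g)\cdot m^{-k/2}\det(1-mg|V).
\end{equation}
So $\sfZ_k$ is invariant under the Weyl group of $D_8$, which permutes the masses and inverts an even number of them. These properties pass to $\Omega_k$. Define
\[
\epsilon(\mu):=\begin{cases}
0&\text{if }\mu=0,\\
1&\text{if }|\mu|=2\text{ or }\mu\in\{\pm\frac12\}^8,\\
2&\text{otherwise}.
\end{cases}
\]

\begin{proposition}\label{limits}
Let $k>0$.
\begin{enumerate}
\item[(i)] For $d=(1,-1,0,0)$, we have $\ord_d\sfZ_{k,\mu}\geq\epsilon(\mu)$.
\item[(ii)] For $d=(2,-1,-1,0)$, we have $\ord_d\sfZ_{k,\mu}>0$.
\end{enumerate}
\end{proposition}

\begin{proof}
It suffices to prove the bounds before restricting to $T$. We use \eqref{weyl}, \eqref{SversusA}, and
\[
\frac{1-t_it_4\gamma}{1-t_i\gamma}=t_4+\frac{1-t_4}{1-t_i\gamma},\qquad
\frac{1-\gamma}{1-t_4\gamma}=t_4^{-1}+\frac{1-t_4^{-1}}{1-t_4\gamma}.
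\]
The coefficient of $m^\mu$ in $\sfI_k$ becomes a $\Q[t_4^{\pm1}]$-linear combination of constant terms as in Lemma \ref{cone}. The scalars do not matter, because $d_4=0$. In every term, the list of the $w_j$ contains
\begin{equation}\label{list}
t_ix_a^{2},\quad t_ix_a^{-2}\qquad(1\leq i\leq4,\ 1\leq a\leq n),
\end{equation}
and $|\eta|$ copies of each $t_i$. We take $\theta_j=0$ for all other $w_j$.

The monomial $x^\lambda$ is a product of eight monomials. The $l$th occurs in the character of $\Lambda^{k/2+\mu_l}V$, so its exponents lie in $\{0,\pm1\}$ and at most $\frac k2-|\mu_l|$ of them are non-zero. Hence
\begin{equation}\label{weights}
|\lambda_a|\leq8,\qquad\sum_a(8-|\lambda_a|)\geq|\mu|-4|\eta| .
\end{equation}
After inverting some $x_a$, we may assume that all $\lambda_a\geq0$. We choose $\theta$ on \eqref{list} separately for each $a$.

\smallskip
\noindent(i) For $\lambda_a=0$, take $\theta=1$ on $t_2x_a^{\pm2}$, with value 2. For $\lambda_a=4$, also take $\theta=1$ on $t_3x_a^2$ and $t_4x_a^2$, again with value 2. For $\lambda_a=8$, take $\theta=1$ on the four $t_ix_a^2$ only, with value 0. Interpolate linearly between these choices. Finally, take $\theta=1$ on the $|\eta|$ copies of $t_2$. By Lemma \ref{cone}, the order is at least
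\[
|\eta|+\sum_a\min\Big(2,\frac{8-\lambda_a}{2}\Big).
\]
For $|\eta|=2$, this is at least 2. For $\eta=\varnothing$, it is at least $\min(2,|\mu|/2)$ by \eqref{weights}, and $|\mu|$ is even. For $|\eta|=1$, it is at least 1, and it exceeds 1 unless $|\mu|=4$. Since orders are integers, (i) follows.

\smallskip
\noindent(ii) For $\lambda_a=0$, take $\theta=1$ on $t_2x_a^{\pm2}$ and $t_3x_a^{\pm2}$, with value 4. For $\lambda_a=8$, make the same choice as in (i), with value 0. Interpolate, and take $\theta=1$ on the copies of $t_2$. The total value is positive unless $\eta=\varnothing$ and $\lambda=(8,\ldots,8)$.

In this remaining case, each $w_j$ has total degree $0$ or $\pm2$ in $x$. Let $w_1,\ldots,w_s$ be those of degree $-2$ and write
\[
\prod_{j=1}^s\frac1{1-w_j}=1+\sum_{r=1}^s w_r\prod_{j=1}^r\frac1{1-w_j}.
\]
The summand 1 only leads to monomials of positive degree in $x$, so it does not contribute. Consider the summand with $w_r=t_ix_a^{-1}x_b^{-1}$, where $a=b$ is allowed. Start from our choice of $\theta$ for $(8,\ldots,8)$. Subtract $\frac12$ on $t_1x_a^2$, and then $\frac12$ on $t_1x_b^2$. This gives a choice for $x^\lambda x_a^{-1}x_b^{-1}$ of value 2. So the summand has order at least $d_i+2>0$.
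\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
We have $\epsilon(\mu+\mu')\leq\epsilon(\mu)+\epsilon(\mu')$. So both bounds of Proposition \ref{limits} also hold for the coefficients $-\Omega_{k,\mu}/P$ of $\Log\sfZ(q)$.

For $d=(1,-1,0,0)$, we have $\ord_dP=-1$. By Proposition \ref{nopoles}, $\Omega_{k,\mu}$ is a symmetric Laurent polynomial on $T$. Therefore each of its monomials $t^r$ satisfies
\[
r_i-r_j\geq\epsilon(\mu)-1\qquad\text{for all }i\neq j.
\]
If $\epsilon(\mu)=2$, there are no such monomials. If $\epsilon(\mu)=1$, then $\Omega_{k,\mu}$ is a constant. The weights with $\epsilon(\mu)=1$ and even sum form three orbits of the Weyl group of $D_8$. They are the non-zero weights of $\chi_{120}$, $\chi_{16}(m^2)$, and $\chi_{128}$. For $\mu=0$, we obtain
\[
\Omega_{k,0}=\gamma_0+\gamma_1e_1+\gamma_2e_2+\gamma_3e_3
\]
with constants $\gamma_i$.

For $d=(2,-1,-1,0)$, we have $\ord_dP=-2$, so $\ord_d\Omega_{k,0}>-2$. The coefficient of $u^{-2}$ in $\Omega_{k,0}$ is $t_2t_3(\gamma_2+\gamma_3t_4)$. Hence $\gamma_2=\gamma_3=0$.
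\end{proof}

\bigskip
\noindent{\Large\textit{Part II: Computational}}
\addcontentsline{toc}{section}{\textit{Part II: Computational}}

\section{Dependence on the masses}

In this section we determine $a_k,b_k,c_k$. Note that $\sfI_k$ only involves integer powers of the $m_l$ and of $(m_1\cdots m_8)^{1/2}$. A specialization of the masses therefore requires the choice of one square root.

\subsection{A recursion}

Introduce variables $y_1^{1/2},\ldots,y_4^{1/2}$ and consider
\begin{align*}
m^\pm&:=(t_1,t_2,t_3,t_4,y_1,y_2,y_3,y_4^{\pm1}),&
(m_1\cdots m_8)^{1/2}&=\kappa\,(y_1y_2y_3y_4^{\pm1})^{1/2},\\
m^0&:=(1,t_1t_4,t_2t_4,t_3t_4,y_1,y_2,y_3,y_4),&
(m_1\cdots m_8)^{1/2}&=\kappa t_4\,(y_1y_2y_3y_4)^{1/2}.
\end{align*}
Define the three 8-dimensional characters $\sfv,\sfs_+,\sfs_-$ of $\mathrm{Spin}(8)$ by
\[
\sfv:=\sum_j(y_j+y_j^{-1}),\qquad \sfs_+\pm\sfs_-:=\prod_j(y_j^{1/2}\pm y_j^{-1/2}).
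\]

\begin{proposition}\label{recursion}
We have $\sfZ(q)|_{m^+}-\sfZ(q)|_{m^-}=-q\,(\sfs_+-\sfs_-)\,\sfZ(q)|_{m^0}$.
\end{proposition}

\begin{proof}
By \eqref{invert}, the difference $\sfI_{k+1}|_{m^+}-\sfI_{k+1}|_{m^-}$ is twice the contribution to $\sfI_{k+1}|_{m^+}$ of the component with $1\in\eta$. For any class function $f$ on $O(k+1)$, formula \eqref{weyl} shows that twice the integral over this component is
\[
\int_{O(k)}f(g\oplus1)\det(1-g|V)\,dg .
\]
Passing from $g$ to $g\oplus1$ multiplies the fraction in \eqref{integral} by
\[
\frac{\prod_{i=1}^3\det(1-t_it_4g|V)}{P\prod_{i=1}^4\det(1-t_ig|V)}.
\]
The masses $t_1,\ldots,t_4$ cancel this denominator. The numerator and the factor $\det(1-g|V)$ are the insertions for the masses $t_1t_4,t_2t_4,t_3t_4,1$. The masses $y_j$ give an extra factor $\prod_j(y_j^{-1/2}-y_j^{1/2})$. Collecting monomials and using $\binom{k+1}2=\binom k2+k$, we obtain
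\[
\sfI_{k+1}|_{m^+}-\sfI_{k+1}|_{m^-}=-\kappa^{-1}(\sfs_+-\sfs_-)\,\sfI_k|_{m^0}.
\]
Both sides are admissible, and we restrict to $T$.
\end{proof}

\subsection{Jacobi's identity}

We recall Jacobi's quartic theta identity in the following form.

\begin{lemma}\label{jacobi}
We have
\[
\Exp\Big(\frac{\sfv q^2-\sfs_+q}{1-q^2}\Big)-\Exp\Big(\frac{\sfv q^2-\sfs_-q}{1-q^2}\Big)=-q\,(\sfs_+-\sfs_-).
\]
\end{lemma}

\begin{proof}
The weights of $\sfs_\pm$ are an orthonormal basis of $\R^4$ and its negative. They span the lattice $D_4\sqcup L_\pm$, where $L_\pm$ consists of the $r\in(\frac12+\Z)^4$ with $(-1)^{\sum r_j}=\pm1$. Let $E:=\prod_{j\geq1}(1-q^{2j})$. By the triple product formula
\[
E^4\Exp\Big(\frac{-\sfs_\pm q}{1-q^2}\Big)=\sum_{r\in D_4}q^{r\cdot r}y^r-\sum_{r\in L_\pm}q^{r\cdot r}y^r .
\]
The difference of these two series is
\[
-\prod_{j=1}^4\sum_{r\in\frac12+\Z}(-1)^{r-\frac12}q^{r^2}y_j^r=-q\,(\sfs_+-\sfs_-)\,E^4\Exp\Big(\frac{-\sfv q^2}{1-q^2}\Big),
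\]
again by the triple product formula.
\end{proof}

\begin{proposition}\label{abc}
In Theorem \ref{C}, we have $c_k=1$ for all odd $k$, and $a_k=1$, $b_k=0$ for all even $k$.
\end{proposition}

\begin{proof}
On $T$, we have $t_4^{-1}\prod_{i=1}^3(1+t_it_4)=p$ and $P(t^2)=PP_+$. The definitions give
\begin{align*}
\chi_{128}(m^0)&=p\,(\sfs_++\sfs_-),&\chi_{128}(m^\pm)&=p\,(\sfs_++\sfs_-)+P\sfs_\pm,\\
\chi_{16}(m^0)&=p+P+\sfv,&\chi_{16}(m^\pm)&=p+\sfv.
\end{align*}
It follows that $\chi_{120}(m^0)-\chi_{120}(m^\pm)=P\sfv$. By Theorem \ref{C}
\[
Y_\pm:=\frac{\sfZ(q)|_{m^\pm}}{\sfZ(q)|_{m^0}}
=\Exp\Big(-\sum_{k\text{ odd}}c_k\sfs_\pm q^k+\sum_{k\text{ even}}(a_k\sfv+b_kP_+)q^k\Big).
\]
Proposition \ref{recursion} says that $Y_+-Y_-=-q(\sfs_+-\sfs_-)$. The coefficient of $q$ gives $c_1=1$. For even $k\geq2$, the coefficient of $q^{k+1}$ in $Y_+-Y_-$ is
\[
-(\sfs_+-\sfs_-)(c_{k+1}+a_k\sfv+b_kP_+)
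\]
plus terms which only involve constants of index $<k$. The functions $1,\sfv,P_+$ are linearly independent over $\Q$. So the equation has at most one solution, and Lemma \ref{jacobi} provides one.
\end{proof}

\section{The mass independent term}

The constants $\alpha_k,\beta_k$ cancel in Proposition \ref{recursion}. In this section we find them from the specialization
\[
m^*:=(t_1^{1/2},-t_1^{1/2},\ldots,t_4^{1/2},-t_4^{1/2}),\qquad(m_1\cdots m_8)^{1/2}=\kappa .
\]
By \eqref{SversusA}, this has the effect of replacing $S$ by $A$ in \eqref{integral}. The resulting integrand is that of maximally supersymmetric $O(k)$ quantum mechanics, studied by S.-J.~Lee and P.~Yi \cite{LY}. Specializations of this kind are used in physics to pass between types of orientifolds \cite{HKLY}.

\subsection{Cluster expansion}

For a rational function $f$ on $T$, let $\nu(f)$ be its order at the identity, i.e.~the multiplicity of the numerator minus that of the denominator. For example, $\nu(P)=4$. The following estimate uses the Mayer expansion, which was applied to instanton integrals by Nekrasov and S.~Shatashvili \cite{NS}.

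\begin{proposition}\label{mayer}
Every coefficient $f$ of the ordinary logarithm $\log\sfZ(q)|_{m^*}$ satisfies $\nu(f)\geq-1$.
\end{proposition}

\begin{proof}
Define
\[
h(z):=\frac{(1-z)\prod_{i=1}^3(1-t_it_4z)}{t_4\prod_{i=1}^4(1-t_iz)},\qquad
\varphi:=\frac{\prod_{i=1}^3(1-t_it_4)}{t_4P},
\]
and
\[
w_\eta(x):=\prod_{e\in\eta}h(ex)h(e/x),\qquad
1+\phi(x,x'):=h(xx')\,h(x/x')\,h(x'/x)\,h(1/(xx')).
\]
By \eqref{weyl}, we have $\sum_k\sfI_k|_{m^*}(\kappa q)^k=\sum_\eta C_\eta\,q^{|\eta|}\,\Xi_\eta$, where
\[
\Xi_\eta:=\sum_{n\geq0}\frac{(q^2\varphi/2)^n}{n!}\int_{(S^1)^n}\prod_aw_\eta(x_a)\prod_{a<b}\big(1+\phi(x_a,x_b)\big).
\]
Here $C_\eta$ is $1$, $-\frac12$, or $\frac14h(-1)$ for $|\eta|=0,1,2$, and the integrals use the Haar probability measure. By the exponential formula
\[
\log\Xi_\eta=\sum_{n\geq1}\frac{(q^2\varphi/2)^n}{n!}\sum_\Gamma\int_{(S^1)^n}\prod_aw_\eta(x_a)\prod_{ab\in\Gamma}\phi(x_a,x_b),
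\]
where $\Gamma$ runs over the connected graphs on $\{1,\ldots,n\}$.

Fix $\sigma_1,\ldots,\sigma_4>0$, put $t_i=\exp(-u\sigma_i)$, and let $u\to0^+$. Write $L:=\log(1/u)$. Then $\varphi=O(u^{-1})$. On the unit circle, each of the four factors
\[
\frac{1-t_it_4z}{1-t_iz}\quad(i\leq3),\qquad\frac{1-z}{t_4(1-t_4z)}
\]
of $h(z)$ differs from 1 by $O\big(u/(u+|1-z|)\big)$. Hence $\phi$, $w_\eta$, and $C_\eta$ are uniformly bounded. Moreover, the integrals of $|w_\eta-1|$ and of $|\phi(x,\cdot)|$ over $S^1$ are $O(uL)$, uniformly in $x$.

Choose a spanning tree of $\Gamma$, bound the other edges by a constant, and integrate starting from the leaves. The integral attached to $\Gamma$ is then $O((uL)^{n-1})$. Replacing $\prod_aw_\eta(x_a)$ by $\prod_aw_\eta(x_a)-1$ gains one more factor $uL$. So the coefficient of $q^{2n}$ is $O(u^{-1}L^{n-1})$ in $\log\Xi_\varnothing$, and it is $O(L^n)$ in $\log(\Xi_\eta/\Xi_\varnothing)$. Therefore each coefficient of
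\[
\log\sum_k\sfI_k|_{m^*}(\kappa q)^k=\log\Xi_\varnothing+\log\sum_\eta C_\eta\,q^{|\eta|}\,\frac{\Xi_\eta}{\Xi_\varnothing}
\]
is $O(u^{-1}L^M)$ for some $M$.

These coefficients are admissible, and the estimate holds for an open set of directions $\sigma$. So their order at $t=(1,1,1,1)$, $\kappa=1$ is at least $-1$. Each factor of an admissible denominator has multiplicity one at this point, both before and after restriction to $T$. Hence restriction cannot lower the order.
\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem \ref{B}]
Let $f$ be the argument of $\Exp$ in Theorem \ref{B}. We first show that $\Exp f$ also has the property of Proposition \ref{mayer}. We calculate $f(t^r,m^r,q^r)$ at $m=m^*$ and write $\equiv$ for equality modulo series whose coefficients are regular at the identity of $T$.

For odd $r$, we have $\chi_{128}(m^r)=P(t^r)$ and $\chi_{120}(m^r)=-p(t^r)$. Hence
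\[
f(t^r,m^r,q^r)\equiv\frac{e_3(t^r)}{P(t^r)}\cdot\frac{q^{2r}}{1-q^{2r}}.
\]
For $r=2j$, we have
\[
\chi_{128}(m^r)=\tfrac12\big(P(t^j)^2+P_+(t^j)^2\big),\qquad
\chi_{120}(m^r)=2p(t^j)^2-p(t^r),
\]
and $P(t^r)=P(t^j)P_+(t^j)$. Since $P_+=P+2p$ does not vanish at the identity
\[
\frac{P^2+P_+^2}{2PP_+}\equiv\frac pP,\qquad\frac{2p^2}{PP_+}\equiv\frac pP .
\]
Hence
\[
f(t^r,m^r,q^r)\equiv\frac{e_3(t^r)}{P(t^r)}\cdot\frac{q^{2r}}{1-q^{2r}}-\frac{p(t^j)}{P(t^j)}\cdot\frac{q^{2j}}{1-q^{2j}}.
\]
Summing with weights $1/r$ gives
\[
\log\Exp f\,\big|_{m^*}\equiv\sum_{r\geq1}\frac{e_3(t^r)-e_1(t^r)}{2r\,P(t^r)}\cdot\frac{q^{2r}}{1-q^{2r}}.
\]
On $T$, we have $e_3-e_1=t_4^{-1}\prod_{i=1}^3(1-t_it_4)$, which has order 3. So all coefficients have order at least $-1$.

By Theorem \ref{C} and Proposition \ref{abc}
\[
\frac{\sfZ(q)}{\Exp f}=\Exp\Big(-\sum_{k\text{ even}}\frac{\alpha_k+(\beta_k-1)e_1}{P}\,q^k\Big).
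\]
Suppose some numerator is non-zero, and take the smallest such $k$. Specialize to $m^*$ and compare coefficients of $q^k$ in the logarithms. By Proposition \ref{mayer} and the previous calculation, $\alpha_k+(\beta_k-1)e_1$ vanishes to order at least 3 at the identity. However, for $t_i=\exp(\sigma_i)$ with $\sum_i\sigma_i=0$, we have $e_1=4+\frac12\sum_i\sigma_i^2+\cdots$. This forces $\beta_k=1$ and $\alpha_k=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
In the generating function with eight masses, replace $q$ by $q\,(m_{N+1}\cdots m_8)^{1/2}$. By \eqref{integral}, each coefficient becomes a polynomial in $m_{N+1},\ldots,m_8$. Setting these masses to zero gives the generating function with $N$ masses.

Apply the same substitution to the argument of $\Exp$ in Theorem \ref{B}. All its monomials $q^km^\mu$ satisfy $\mu_l\geq-k/2$. A monomial survives exactly when $\mu_l=-k/2$ for all $l>N$. For $k=1$, this leaves $\chi_{\mathrm{spin}}$. For $k=2$, it leaves the roots of $D_8$ whose last $8-N$ coordinates equal $-1$. There are fourteen for $N=7$, one for $N=6$, and none for $N\leq5$. Nothing survives for $k\geq3$.
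\end{proof}

\begin{example}
For $k=2$ and $m=m^*$, the integrand of \eqref{integral} is constant on each component of $O(2)$. This gives
\[
\sfZ_2|_{m^*}=\frac{e_3-e_1}{2P}+\frac{p}{2P_+}.
\]
Theorem \ref{B} gives $\frac12-\frac{P^2+P_+^2}{4PP_+}+\frac{e_3}{P}$, which is the same function.
\end{example}

\begin{remark}\label{contour}
For $k=2$, the integrand on $SO(2)$ behaves like $x^{8-N}$ near $x=0$. So for $N=8$, the integral over the unit circle includes a residue at $x=0$, which contributes $(e_3-e_1)/2P$ to $\sfZ_2$. Omitting it replaces $e_1$ by $\frac12(e_1+e_3)$ at order $q^2$, which is the fractional term found in \cite{HKKP}. Theorem \ref{B} concerns the Haar integral. We do not compare the two contours at higher order.
\end{remark}

\end{document}
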